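# A short construction of the quantum Weyl algebras of Letzter, Sahi and Salmasian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Letzter, Sahi and Salmasian constructed quantum Weyl algebras for square, symmetric and skew-symmetric matrices. We give a short proof of their two main theorems. In all three cases the PBW property comes from one identity, $(1+ab)(a-b)=0$, for commuting Hecke operators $a,b$. One clause of their second theorem, on two auxiliary graded algebras, is false as printed. We determine exactly when that clause holds and prove all the remaining assertions.

## 1. Introduction

**Known results.** The quantum Weyl algebra $\mathscr{PD}_q(\mathrm{Mat}_N)$ and its triangular decomposition are due, up to normalization, to Shklyarov, Sinel'shchikov and Vaksman [SSV]. Theorem A of Letzter, Sahi and Salmasian [LSS] recovers it as an equivariant PBW deformation of a twisted tensor product. Their Theorem B constructs analogous algebras for the symmetric pairs of type AI, type AII and diagonal type. I know of no other proof of Theorem B.

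Their proof builds twisted tensor products from bialgebra pairings and auxiliary algebras with doubled generators. It derives PBW bases from explicit lists of relations and deduces Koszulity. It then checks a deformation criterion of Walton and Witherspoon [WW] case by case.

**What is new.**

1. We prove Theorems A and B without bialgebra pairings, auxiliary algebras, lists of relations, Koszulity or deformation theory. The cross relations of [LSS] are a braiding. One may add an invariant constant term as soon as the braiding acts by $-1$ on the quadratic relations. That it does so follows from the identity in the abstract. Types AI and AII, and both choices of $R$-matrix, are treated at once.
2. Theorem B of [LSS] also asserts the existence of "mixed" graded algebras $\mathcal A^\theta_{01}$ and $\mathcal A^\theta_{10}$. **In types AI and AII with $n\ge2$ these do not exist** (Theorem C). In diagonal type they exist provided each generator is listed only once in the relations. The existence of the Weyl algebras is not affected.
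3. We correct the explicit constant term in type AI (end of §5).

**Credit.** Lemma 1 is a known mechanism. Versions of it appear in Majid's braided differential calculus [M1], in the Wick ideals of Jørgensen, Schmitt and Werner [JSW], and in the braided doubles of Bazlov and Berenstein [BB]. Its application to square matrices is essentially Majid's [M2]. Equation (7) below is Noumi's reflection equation [N]. The possibility of proving Lemma 3 by specialization is mentioned in [LSS, §5.4]. All of these steps are proved here, and only definitions are taken from [LSS].

## 2. Definitions and statements

### Quantum matrices

We work over $\Bbbk=\mathbb C(q)$, put $h=q-q^{-1}$, and often omit $\otimes$ between vectors. Let $U=U_q(\mathfrak{gl}_N)$, with
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
The vector module $V$ has a basis $v_i$ of weights $\epsilon_i$, and $V^*$ has the dual basis $v_i^*$. The nonzero actions of $E_i$ and $F_i$ are
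$$E_iv_{i+1}=v_i,\quad F_iv_i=v_{i+1},\quad E_iv_i^*=-q^{-1}v_{i+1}^*,\quad F_iv_{i+1}^*=-qv_i^* .$$
The evaluation $\mathrm{ev}:V^*\otimes V\to\Bbbk$ is a module map.

Let $R_0$ be the standard $R$-matrix and $R_1=(R_0)_{21}^{-1}$. We write $R(v_kv_l)=\sum R^{ij}_{kl}v_iv_j$ and $(R^{t_2})^{ij}_{kl}=R^{il}_{kj}$. The operator $s=\mathrm{flip}\circ R_0$ is
$$s(v_iv_j)=\begin{cases}v_jv_i+h\,v_iv_j& i<j,\\ q\,v_iv_i& i=j,\\ v_jv_i& i>j.\end{cases}\tag{1}$$
Its matrix is symmetric, $s^2=1+hs$, and $s^{-1}=\mathrm{flip}\circ R_1$. We write $s_k$ for $s$ acting in positions $k,k+1$.

The algebra $\mathscr P=\mathcal O_q(\mathrm{Mat}_N)$ has generators $t_{ij}$. Put
$$t(v_{i_1}\cdots v_{i_m},\,v_{j_1}\cdots v_{j_m})=t_{i_1j_1}\cdots t_{i_mj_m}$$
and extend bilinearly. The defining relations $R_0T_1T_2=T_2T_1R_0$ say that
$$t(s_ku,w)=t(u,s_kw).\tag{2}$$
Let $\mathscr D=\mathscr P^{op}$, with anti-isomorphism $*:t_{ij}\mapsto\partial_{ij}$.

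The anti-involution of $U$ that fixes the $K_{\epsilon_j}$ and sends $E_i\mapsto q^{-1}F_iK_i$, $F_i\mapsto qK_i^{-1}E_i$ is a coalgebra map. It identifies $U$-bimodule algebras with left $U\otimes U$-module algebras. For the standard bimodule structures, $t_{ij}$ transforms as $v_i\boxtimes v_j$ and $\partial_{ij}$ as $v_i^*\boxtimes v_j^*$, where $\boxtimes$ is the outer tensor product.

### The three families

Let $\alpha=(\alpha_1,\dots,\alpha_n)$ be a tuple of powers of $q$. In types AI and AII we have $\mathfrak g=\mathfrak{gl}_N$ and the following data.

| type | $N$ | $\omega_k$ | $\lambda$ | index set $\Omega$ |
|---|---|---|---|---|
| AI | $n$ | $v_kv_k$ | $q$ | $\{(i,j):i\le j\}$ |
| AII | $2n$ | $v_{2k-1}v_{2k}-q\,v_{2k}v_{2k-1}$ | $-q^{-1}$ | $\{(i,j):i<j\}$ |

In both types $s\omega_k=\lambda\omega_k$ and $\lambda-\lambda^{-1}=h$. Put $\omega=\sum_k\alpha_k\omega_k$ and $x_{ij}(\alpha)=t(v_iv_j,\omega)$.

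In diagonal type, $\mathfrak g=\mathfrak{gl}_n\oplus\mathfrak{gl}_n$ and the indices $1,\dots,2n$ form two blocks of size $n$. Here $\Omega=\{(i,j):i\le n<j\}$, and
$$x_{i,n+j}(\alpha)=x_{n+j,i}(\alpha)=\sum_k\alpha_k\,t_{ik}\otimes t_{jk}\in\mathcal O_q(\mathrm{Mat}_n)^{\otimes2}.$$
The other $x_{ij}(\alpha)$ are zero. The matrix $R_\sigma$ acts on $v_iv_j$ as the $\mathfrak{gl}_n$ matrix if $i,j$ lie in one block, and as the identity otherwise.

In each type put
$$x_{ij}=x_{ij}(1,\dots,1),\qquad d_{ij}=x_{ji}(\alpha')^*,$$
where $\alpha'_k=q^{-4k}$ in type AII and $\alpha'_k=q^{-2k}$ otherwise. Up to a common scalar, the $d_{ij}$ are the elements $d_{ij}(a')$ of [LSS, §5.2]. The $x_{ij}$ generate $\mathscr P_\theta$ and the $d_{ij}$ generate $\mathscr D_\theta$. The generators of Letzter's right coideal subalgebra $\mathcal B_\theta\subset U_q(\mathfrak g)$ are recalled in §6.

### The theorems

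A *twisted tensor product* of $A$ and $B$ is an algebra containing both, such that multiplication maps $A\otimes B$ bijectively onto it. A *PBW deformation* of a graded algebra is a filtered algebra having it as associated graded algebra.

For $\sigma,\upsilon\in\{0,1\}$ consider the following relations, summed over all indices other than $a,b,e,f$:
$$\partial_{ea}t_{fb}=\sum (R_\sigma^{t_2})^{il}_{fe}(R_\upsilon^{t_2})^{jk}_{ba}\;t_{ij}\partial_{lk},\tag{A}$$
$$d_{ab}x_{ef}=\sum (R_\sigma^{t_2})^{wr}_{jk}(R_\sigma^{t_2})^{pk}_{ma}(R_\upsilon^{t_2})^{jg}_{fl}(R_\upsilon^{t_2})^{ml}_{eb}\;x_{pw}d_{rg}.\tag{B}$$

**Theorem A.** *For all $\sigma,\upsilon$, the relations (A) define a twisted tensor product $\mathcal A_{\upsilon,\sigma}$ of $\mathscr P$ and $\mathscr D$. For $\sigma=\upsilon$, adding $\delta_{ef}\delta_{ab}$ to the right side of (A) defines a PBW deformation $\mathcal W_{\upsilon,\upsilon}$. All these algebras inherit $U$-bimodule algebra structures, and $\mathcal W_{00}\cong\mathscr{PD}_q(\mathrm{Mat}_N)$.*

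**Theorem B.**

1. *Let $\sigma=\upsilon$. In each type, the relations (B) for all $a,b,e,f$ define a twisted tensor product $\mathcal A^\theta_{\upsilon,\sigma}$ of $\mathscr P_\theta$ and $\mathscr D_\theta$.*
2. *Let $\sigma\ne\upsilon$. The same holds if $n=1$. It also holds in diagonal type for every $n$, with (B) imposed for $(a,b)\in\Omega$.*
3. *Let $\sigma=\upsilon$. Impose (B) for $(a,b),(e,f)\in\Omega$, with the constant*
$$(q+q^{-1})^{\delta_{ef}}\,\delta_{ae}\delta_{bf}\tag{3}$$
*added on the right. This defines a PBW deformation $\mathcal W^\theta_{\upsilon,\upsilon}$ of $\mathcal A^\theta_{\upsilon,\upsilon}$. It has a monomial basis whose structure constants are regular at $q=1$. There they become those of the Weyl algebra of symmetric, skew-symmetric or square matrices, respectively.*
4. *All these algebras inherit a left $U_q(\mathfrak g)$-module algebra structure and a trivial right $\mathcal B_\theta$-module structure from $\mathscr P_\theta$ and $\mathscr D_\theta$.*

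In [LSS], part 1 is asserted for all $\sigma,\upsilon$. The restrictions in part 2 are necessary.

**Theorem C.** *Let $\sigma\neq\upsilon$ and $n\ge2$. In each type, no twisted tensor product of $\mathscr P_\theta$ and $\mathscr D_\theta$ satisfies (B) for all $a,b,e,f$. In types AI and AII, none that inherits the $U$-module algebra structure satisfies (B) even for $(a,b),(e,f)\in\Omega$ alone.*

### Standard facts used

Let $\mathbb O\subset\Bbbk$ be the local ring of rational functions regular at $q=1$. Besides Nakayama's lemma and the diamond lemma [Be], we use two textbook facts.

* **(F1)** The finite-dimensional type 1 $U$-modules have a braiding $c^1$, given by the universal $R$-matrix, with $c^1_{V,V}=s$ [KS, Ch. 8]. Hence $c^0_{M,M'}=(c^1_{M',M})^{-1}$ is also a braiding, and each $c^\sigma\boxtimes c^\upsilon$ is a braiding for $U\otimes U$.
* **(F2)** $\mathscr P$ is a bialgebra with $\Delta t_{ij}=\sum_kt_{ik}\otimes t_{kj}$, and the lexicographically ordered monomials form a basis [KS, Ch. 9], [NYM, Thm 1.4]. Their $\mathbb O$-span is a subring whose reduction modulo $q-1$ is the polynomial ring $\mathbb C[t_{ij}]$.

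## 3. Weyl algebras from a braiding

Let $c$ be one of the braidings in (F1), let $Y,Z$ be modules, and let $\mu:Z\otimes Y\to\Bbbk$ be a module map. Naturality gives
$$(1\otimes\mu)\,c_{Z\otimes Y,Y}=\mu\otimes1,\qquad(\mu\otimes1)\,c_{Z,Z\otimes Y}=1\otimes\mu .$$
Expanding these braidings by the hexagon axioms, we get
$$(1\otimes\mu)(c_{Z,Y}\otimes1)=(\mu\otimes1)(1\otimes c_{Y,Y}^{-1})\quad\text{on }Z\otimes Y\otimes Y,\tag{4a}$$
$$(\mu\otimes1)(1\otimes c_{Z,Y})=(1\otimes\mu)(c_{Z,Z}^{-1}\otimes1)\quad\text{on }Z\otimes Z\otimes Y.\tag{4b}$$

Let $I\subset Y\otimes Y$ and $J\subset Z\otimes Z$ be submodules, and put $A=T(Y)/(I)$ and $B=T(Z)/(J)$. Let $W_\mu$ be the quotient of $T(Y\oplus Z)$ by $I$, $J$ and the cross relations
$$zy=c(z\otimes y)+\mu(z\otimes y)\qquad(z\in Z,\ y\in Y).$$
These relations span a submodule, so $W_\mu$ is a module algebra.

**Lemma 1.** *$W_0$ is a twisted tensor product of $A$ and $B$. If $c_{Y,Y}=-1$ on $I$ and $c_{Z,Z}=-1$ on $J$, then so is $W_\mu$, and $W_\mu$ is a PBW deformation of $W_0$.*

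*Proof.* Let $F$ be the quotient of $T(Y\oplus Z)$ by the cross relations alone. As rewriting rules, these shorten a word or move a $Z$-letter to the right, and they have no overlaps. By the diamond lemma, $F=T(Y)\otimes T(Z)$ as a vector space.

For $z\in Z$ and $r\in I$, two applications of the cross relations give
$$zr=c_{Z,Y\otimes Y}(z\otimes r)+\bigl[\mu\otimes1+(1\otimes\mu)(c_{Z,Y}\otimes1)\bigr](z\otimes r).$$
The first term lies in $I\otimes Z$, by naturality. By (4a), the second term equals
$$(\mu\otimes1)\bigl(z\otimes(1+c_{Y,Y}^{-1})r\bigr).$$
This vanishes if $\mu=0$ or if $c_{Y,Y}=-1$ on $I$. Thus $ZI\subset IZ$ in $F$. In the same way (4b) gives $JY\subset YJ$.

It follows that $FIF=(I)\otimes T(Z)$ and $FJF=T(Y)\otimes(J)$. So multiplication $A\otimes B\to W_\mu$ is bijective. Rewriting never raises degree, so the $m$-th filtered piece of $W_\mu$ is $\bigoplus_{i+j\le m}A_i\otimes B_j$. Comparing dimensions, the natural surjection $W_0\to\operatorname{gr}W_\mu$ is bijective. ∎

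We will verify the hypothesis of Lemma 1 with the following identity. If $a$ and $b$ commute and both satisfy $X^2=1+hX$, then
$$(1+ab)(a-b)=a-b+(1+ha)b-a(1+hb)=0.\tag{5}$$

We also need the braidings involving $V^*$. Write $s$ also for $c^1_{V^*,V^*}$. Put $(v_{i_1}\cdots v_{i_m})^*=v^*_{i_m}\cdots v^*_{i_1}$. Let $\langle v_a^*v_b^*,v_ev_f\rangle=\delta_{be}\delta_{af}$ be the invariant pairing given by two evaluations.

**Lemma 2.**

(a) *We have $c^\sigma(v_e^*v_f)=\sum_{i,l}(R_\sigma^{t_2})^{il}_{fe}\,v_iv_l^*$. Explicitly,*
$$c^0(v_e^*v_f)=q^{\delta_{ef}}v_fv_e^*+h\delta_{ef}\sum_{l>e}v_lv_l^*,\qquad c^1(v_e^*v_f)=q^{-\delta_{ef}}v_fv_e^*-h\delta_{ef}\sum_{l<e}v_lv_l^*.\tag{6}$$

(b) *For $\xi\in V^*\otimes V^*$ and $u\in V\otimes V$, we have $\langle s\xi,u\rangle=\langle\xi,su\rangle$ and $s(u^*)=(su)^*$.*

*Proof.* (a) We have $(c^\sigma_{V,V})^{-1}=\mathrm{flip}\circ R_\sigma$. Apply (4a), with $\mu=\mathrm{ev}$, to $v_e^*v_fv_l$. This shows that the coefficient of $v_iv_l^*$ in $c^\sigma(v_e^*v_f)$ is $(R_\sigma)^{ie}_{fl}$.

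(b) The map $(\mathrm{ev}\otimes\mathrm{ev})(1\otimes c^1_{V^*,V}\otimes1)$ sends $\xi\otimes u$ to $\langle\xi,s^{-1}u\rangle$ by (4a), and to $\langle s^{-1}\xi,u\rangle$ by (4b). This gives the first claim. The second follows because the matrix of $s$ is symmetric. ∎

**The meaning of (B).** Read the four factors of (B) from right to left and use Lemma 2(a). Starting from $v_a^*v_b^*v_ev_f$, they move $v_b^*$ across both vectors by $c^\upsilon$, and then move $v_a^*$ across both vectors by $c^\sigma$.

## 4. Square matrices and the diagonal type

**Proof of Theorem A.** In Lemma 1 take
$$Y=V\boxtimes V,\qquad Z=V^*\boxtimes V^*,\qquad c=c^\sigma\boxtimes c^\upsilon,\qquad \mu=\mathrm{ev}\boxtimes\mathrm{ev}.$$
Put $s'=s\boxtimes1$ and $s''=1\boxtimes s$, acting on $Y\otimes Y$ and on $Z\otimes Z$. Let $I$ and $J$ be the images of $s'-s''$ in these two spaces. Then $A=\mathscr P$ by (2), and $B=\mathscr D$ by Lemma 2(b). By Lemma 2(a), the cross relations of $W_0$ are (A).

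If $\sigma=\upsilon$, then $c_{Y,Y}$ and $c_{Z,Z}$ equal $(s's'')^{\pm1}$. By (5), they act as $-1$ on $I$ and $J$. Lemma 1 now gives $\mathcal A_{\upsilon,\sigma}=W_0$ and $\mathcal W_{\upsilon,\upsilon}=W_\mu$, with their bimodule structures.

By definition, $\mathscr{PD}_q(\mathrm{Mat}_N)$ is generated by $\mathscr P$ and $\mathscr D$ subject to
$$\partial_{ea}t_{fb}=\sum q^2R(e,f,l,i)R(a,b,k,j)\,t_{ij}\partial_{lk}+\delta_{ef}\delta_{ab}.$$
The nonzero coefficients are $R(i,i,i,i)=1$, $R(i,j,i,j)=q^{-1}$ for $i\ne j$, and $R(i,i,j,j)=1-q^{-2}$ for $i<j$. By (6), $qR(e,f,l,i)=(R_0^{t_2})^{il}_{fe}$. So this is the presentation of $\mathcal W_{00}$. ∎

**The diagonal type.** The map $t_{ij}\mapsto x_{i,n+j}(\alpha)$ is the coproduct of $\mathcal O_q(\mathrm{Mat}_n)$, followed by the automorphism $t_{kj}\mapsto\alpha_kt_{jk}$ of the second factor. It is therefore an injective algebra map. Hence $t_{ij}\mapsto x_{i,n+j}$ and $\partial_{ij}\mapsto d_{i,n+j}$ give isomorphisms
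$$\mathcal O_q(\mathrm{Mat}_n)\cong\mathscr P_\theta,\qquad\mathcal O_q(\mathrm{Mat}_n)^{op}\cong\mathscr D_\theta .$$
They commute with $U_q(\mathfrak g)=U_q(\mathfrak{gl}_n)^{\otimes2}$, as one sees on generators.

In (B), crossings preserve blocks, and a crossing between different blocks is the plain flip. So both sides vanish if $a,b$ lie in one block or if $e,f$ do. Otherwise (B) is (A) when $a\le n<b$, and it is (A) with $\sigma$ and $\upsilon$ interchanged when $b\le n<a$. By (6), these two versions of (A) agree exactly when $\sigma=\upsilon$ or $n=1$.

Thus Theorems B and C in diagonal type follow from Theorem A, except for the classical limit and the right action. These are treated in §6.

## 5. Types AI and AII

Let $Y=V^{\otimes2}/(s-\lambda)V^{\otimes2}$, with quotient map $\pi$, and put $y_{ij}=\pi(v_iv_j)$. By (1), the $y_{ij}$ with $(i,j)\in\Omega$ form a basis. Moreover $y_{ij}=\lambda y_{ji}$ for $i<j$, and $y_{ii}=0$ in type AII. Define the submodule
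$$I=\pi^{\otimes2}\bigl(s_2(s_1-s_3)V^{\otimes4}\bigr)\subset Y\otimes Y.$$
Define $Z$, its quotient map $\pi$, and $J$ by the same formulas with $V^*$ in place of $V$.

**Lemma 3.** *The maps $\pi(v_iv_j)\mapsto x_{ij}$ and $\pi(v_i^*v_j^*)\mapsto d_{ij}$ give isomorphisms of $U$-module algebras*
$$T(Y)/(I)\cong\mathscr P_\theta,\qquad T(Z)/(J)\cong\mathscr D_\theta .$$
*In each algebra, the ordered monomials in the generators indexed by $\Omega$ form a basis. Their $\mathbb O$-span is a subring that is commutative modulo $q-1$.*

*Proof.* We first treat the map $y_{ij}\mapsto x_{ij}(\alpha)$, for any $\alpha$.

*The relations hold.* We claim that
$$s_1s_2(\omega\omega)=s_3s_2(\omega\omega).\tag{7}$$
The tensor $\omega\omega$ is a linear combination of the $\omega_k\omega_k$ and of the $\omega_k\omega_l+\omega_l\omega_k$ with $k<l$.

For $k<l$, write $\omega_k=uu'$ and $\omega_l=ww'$, suppressing sums. Every index in $\omega_k$ is smaller than every index in $\omega_l$, so
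$$s_2(uu'ww'+ww'uu')=uwu'w'+h\,uu'ww'+wuw'u'.$$
Both $s_1$ and $s_3$ send this to
$$wuu'w'+uww'u'+h\,uwu'w'+h\lambda\,uu'ww'.$$

On $\omega_k\omega_k$, both $s_1s_2$ and $s_3s_2$ give $q^2v_kv_kv_kv_k$ in type AI. In type AII, with $u=v_{2k-1}$ and $w=v_{2k}$, both give
$$q\,uuww-q^2(uwuw+wuwu)+q^3\,wwuu .$$
This proves (7). Now (2) gives
$$t\bigl((s-\lambda)u,\omega\bigr)=0,\qquad t\bigl(s_2(s_1-s_3)u,\omega\omega\bigr)=t\bigl(u,(s_1-s_3)s_2(\omega\omega)\bigr)=0$$
for all $u$ in $V^{\otimes2}$ and $V^{\otimes4}$ respectively. So the map is defined on $T(Y)/(I)$.

*Ordered monomials span.* Let $Q$ be the $\mathbb O$-algebra with generators $y_{ij}$, $(i,j)\in\Omega$, and relations $\pi^{\otimes2}s_2(s_1-s_3)(v_iv_jv_kv_l)=0$. At $q=1$ the operator $s$ is the flip, and these relations become $y_{jk}y_{il}=y_{il}y_{jk}$. So $Q/(q-1)Q$ is a polynomial ring. By Nakayama's lemma in each degree, ordered monomials span $Q$. Hence they span $\Bbbk\otimes_{\mathbb O}Q=T(Y)/(I)$.

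*Their images are independent.* Scale a nontrivial linear dependence so that its coefficients lie in $\mathbb O$ and do not all vanish at $q=1$. By (F2), it specializes to a nonzero polynomial relation among the entries, indexed by $\Omega$, of $TMT^t$. Here $T$ is a generic matrix and $M$ is a fixed invertible symmetric (AI) or skew-symmetric (AII) complex matrix. This is impossible, because the matrices $TMT^t$ include all invertible symmetric, respectively skew-symmetric, matrices.

Taking $\alpha=(1,\dots,1)$ gives the presentation of $\mathscr P_\theta$. For $\mathscr D_\theta$, take $\alpha=\alpha'$ and apply $*$. By Lemma 2(b), $*$ carries $Y$ to $Z$. On fourth tensor powers it interchanges $s_1$ and $s_3$ and preserves $s_2$, so it carries $I$ to $J$. Both isomorphisms are equivariant, because the left action involves only the first indices of the $t_{ik}$ and $\partial_{ik}$. ∎

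**Lemma 4.** *Both braidings $c^0$ and $c^1$ act as $-1$ on $I$ and on $J$.*

*Proof.* The braiding $c^1$ of $V^{\otimes2}$ with itself is $C=s_2s_1s_3s_2$. By naturality, $c^1_{Y,Y}\pi^{\otimes2}=\pi^{\otimes2}C$. Using $s_2^2=1+hs_2$ and then (5), we get
$$(1+C)s_2(s_1-s_3)=s_2(1+s_1s_3)(s_1-s_3)+hC(s_1-s_3)=hC(s_1-s_3).$$
Since $\pi s=\lambda\pi$, we have $\pi^{\otimes2}(s_1-s_3)=0$. Therefore
$$(1+c^1_{Y,Y})\,\pi^{\otimes2}s_2(s_1-s_3)=h\,c^1_{Y,Y}\,\pi^{\otimes2}(s_1-s_3)=0.$$
So $c^1_{Y,Y}$ and its inverse $c^0_{Y,Y}$ act as $-1$ on $I$. The same computation applies to $J$. ∎

**Construction of the algebras.** Since $(s-\lambda)(s+\lambda^{-1})=0$, Lemma 2(b) shows that
$$\mu(\pi\xi\otimes\pi u)=\langle\xi,(s+\lambda^{-1})u\rangle$$
is a well-defined module map $Z\otimes Y\to\Bbbk$. For $e<f$ we have $(s+\lambda^{-1})v_ev_f=v_fv_e+\lambda v_ev_f$. In type AI we also have $(s+\lambda^{-1})v_ev_e=(q+q^{-1})v_ev_e$. So $\mu(d_{ab}\otimes x_{ef})$ is the constant (3) for $(a,b),(e,f)\in\Omega$.

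For $\sigma=\upsilon$, the four crossings in (B) compose to the braiding $c^\upsilon$ of $V^*\otimes V^*$ with $V\otimes V$. By naturality, the right side of (B) is $c^\upsilon_{Z,Y}(d_{ab}\otimes x_{ef})$, for all $a,b,e,f$. By Lemmas 3 and 4, Lemma 1 applies. It gives the twisted tensor product $\mathcal A^\theta_{\upsilon,\upsilon}=W_0$ and its PBW deformation $\mathcal W^\theta_{\upsilon,\upsilon}=W_\mu$, both as $U$-module algebras.

**Remark.** In [LSS, §§8.4–8.5] the constant is given as $q^{-\delta_{ef}}\delta_{ae}\delta_{bf}$. In type AI with $n\ge2$ that form is not invariant, because
$$E_1(d_{11}\otimes x_{12})=q^{-1}\bigl(d_{11}\otimes x_{11}-(q+q^{-1})\,d_{12}\otimes x_{12}\bigr).$$

## 6. The classical limit and the right action

This section applies to all three types.

**The classical limit.** The products of an ordered monomial in the $x_{ij}$ with an ordered monomial in the $d_{ij}$ form a basis of $\mathcal W^\theta_{\upsilon,\upsilon}=\mathscr P_\theta\otimes\mathscr D_\theta$. The cross relations have coefficients in $\mathbb O$. So by Lemma 3, or by (F2) in diagonal type, the $\mathbb O$-span of this basis is a subring.

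Modulo $q-1$, the $x_{ij}$ commute, the $d_{ij}$ commute, and
$$[d_{ab},x_{ef}]=2^{\delta_{ef}}\delta_{ae}\delta_{bf}\qquad\text{for }(a,b),(e,f)\in\Omega .$$
The reduction has the same monomial basis, so it is the classical Weyl algebra.

**The right action.** The subalgebra $\mathcal B_\theta$ satisfies $\Delta\mathcal B_\theta\subset\mathcal B_\theta\otimes U_q(\mathfrak g)$ [L]. If $u,w$ are right invariant and $b\in\mathcal B_\theta$, then
$$(u\otimes w)b=\sum ub_{(1)}\otimes wb_{(2)}=u\otimes wb=\epsilon(b)\,u\otimes w.$$
So $\mathcal B_\theta$ acts trivially on $\mathscr P_\theta\otimes\mathscr D_\theta$ once it acts trivially on the $x_{ij}$ and $d_{ij}$. These elements were chosen to be invariant, and we include the check.

The generators of $\mathcal B_\theta$ are:

* **AI:** $F_i-E_iK_i^{-1}$.
* **AII:** $E_i,F_i,K_i^{\pm1}$ for odd $i$, and $F_i-q^3\bigl(\mathrm{ad}(E_{i-1}E_{i+1})E_i\bigr)K_i^{-1}$ for even $i$.
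* **Diagonal:** $F_i-qE_{n+i}K_i^{-1}$, the same with the two blocks interchanged, and $(K_{\epsilon_j}K_{\epsilon_{n+j}}^{-1})^{\pm1}$.

The right action involves only second indices. The elements $t_{\bullet k}$ and $\partial_{\bullet k}$ have right weights $\epsilon_k$ and $-\epsilon_k$, and
$$t_{\bullet i}E_i=t_{\bullet,i+1},\quad t_{\bullet,i+1}F_i=t_{\bullet i},\quad \partial_{\bullet,i+1}E_i=-q\,\partial_{\bullet i},\quad \partial_{\bullet i}F_i=-q^{-1}\partial_{\bullet,i+1}.$$
Abbreviate $t_{\bullet k}t_{\bullet l}$ or $\partial_{\bullet k}\partial_{\bullet l}$ to $[kl]$, with one factor from each copy in diagonal type.

The group-like generators act trivially, by weights. In type AII, $E_1$ and $F_1$ kill the summand $[12]-q[21]$ of $x$ and the summand $[21]-q[12]$ of $d$, and likewise for all odd $i$. So for even $i$, the element $q^3\,\mathrm{ad}(E_{i-1}E_{i+1})E_i$ acts on $x$ and $d$ as $qE_iE_{i+1}E_{i-1}$.

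Each remaining generator has the form $F_i-G_i$, and its two terms act in the same way:

| type | $xF_i=xG_i$ | $dF_i=dG_i$ |
|---|---|---|
| AI, $i=1$ | $q[12]+[21]$ | $-q^{-3}([12]+q[21])$ |
| AII, $i=2$ | $[24]-q[42]$ | $-q^{-5}([31]-q[13])$ |
| diagonal, $i=1$ | $[12]$ | $-q^{-3}[21]$ |

The other values of $i$ follow by shifting indices or interchanging the blocks. This completes the proof of Theorem B, except for the mixed case with $n=1$ in types AI and AII, which is settled next.

## 7. The mixed relations in types AI and AII

Let $\sigma\ne\upsilon$. Identify $Y$ with the span of the $x_{ij}$, and define $L^\sigma_{ar}\in\operatorname{End}Y$ by
$$c^\sigma(v_a^*\otimes x)=\sum_rL^\sigma_{ar}(x)\otimes v_r^*.$$
Then (B) reads
$$d_{ab}\,x=\sum_{r,g}L^\sigma_{ar}L^\upsilon_{bg}(x)\,d_{rg}\qquad(x\in Y).\tag{8}$$

If $n=1$, then $Y$ is one-dimensional. By (6), $L^0_{ar}=\kappa\,\delta_{ar}$ and $L^1_{ar}=\kappa^{-1}\delta_{ar}$, where $\kappa=q^2$ in type AI and $\kappa=q$ in type AII. So (8) says $d_{ab}x=xd_{ab}$ and defines the ordinary tensor product. This is a module algebra because all $E_i$ and $F_i$ act by zero. Theorem B is now proved. ∎

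**Proof of Theorem C.** The diagonal type was settled in §4. In types AI and AII let $n\ge2$, so that $(2,N)\in\Omega$. By (6), $L^0_{ar}=0$ for $r<a$ and $L^1_{ar}=0$ for $r>a$. Also
$$L^0_{1N}(x_{21})=h\,x_{2N}\ne0,\qquad L^1_{22}(x_{ef})=q^{-\delta_{2e}-\delta_{2f}}x_{ef}.$$
Take $x=x_{21}$ in (8).

* Let $(\sigma,\upsilon)=(1,0)$. Then $d_{12}x$ involves only the $d_{1g}$. In $d_{21}x$ only $r\le2$ occurs, and $d_{2N}$ has coefficient $L^1_{22}L^0_{1N}(x)\neq0$.
* Let $(\sigma,\upsilon)=(0,1)$. Then $d_{21}x$ involves only the $d_{r1}$. In $d_{12}x$ only $g\le2$ occurs, and $d_{N2}$ has coefficient $L^0_{1N}L^1_{22}(x)\ne0$.

But $d_{21}=\lambda d_{12}$ in $\mathscr D_\theta$. In either case, (B) forces a nonzero element of $\mathscr P_\theta\otimes\mathscr D_\theta$ to multiply to zero. This proves the first assertion.

For example, take type AI with $n=2$ and $(\sigma,\upsilon)=(1,0)$. Then (B) gives $d_{12}x_{21}=x_{21}d_{12}$, while $d_{21}x_{21}$ contains the term $q^{-2}h\,x_{22}d_{22}$. Yet $d_{21}=qd_{12}$.

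Finally, suppose that an equivariant twisted tensor product satisfies (B) for indices in $\Omega$. The difference of the two sides of (8) is a module map $\phi$ on $V^*\otimes V^*\otimes Y$. The tensors $\xi$ with $\phi(\xi\otimes Y)=0$ form a submodule of $V^*\otimes V^*$, because
$$\phi(u\xi\otimes x)=\sum u_{(1)}\,\phi\bigl(\xi\otimes S(u_{(2)})x\bigr)\qquad(u\in U).$$
This submodule contains $v_1^*v_2^*$. Now $V^*\otimes V^*$ is the sum of two non-isomorphic simple modules, the eigenspaces of $s$, and $v_1^*v_2^*$ lies in neither. So $\phi=0$, and (B) holds for all indices. This contradicts the first assertion. ∎

## References

* [BB] Y. Bazlov, A. Berenstein, *Braided doubles*, arXiv:0706.0243.
* [Be] G. Bergman, *The diamond lemma for ring theory*, Adv. Math. 29 (1978), 178–218.
* [JSW] P. Jørgensen, L. Schmitt, R. Werner, *Positive representations of general commutation relations allowing Wick ordering*, J. Funct. Anal. 134 (1995), 33–99.
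* [KS] A. Klimyk, K. Schmüdgen, *Quantum Groups and Their Representations*, Springer, 1997.
* [L] G. Letzter, *Coideal subalgebras and quantum symmetric pairs*, in New Directions in Hopf Algebras, MSRI Publ. 43, 2002.
* [LSS] G. Letzter, S. Sahi, H. Salmasian, *Weyl algebras for quantum homogeneous spaces*, arXiv:2211.03833. Statements and section numbers refer to the arXiv text.
* [M1] S. Majid, *Free braided differential calculus, braided binomial theorem and the braided exponential map*, J. Math. Phys. 34 (1993), 4843–4856.
* [M2] S. Majid, *On the addition of quantum matrices*, arXiv:hep-th/9308148.
* [N] M. Noumi, *Macdonald's symmetric polynomials as zonal spherical functions on some quantum homogeneous spaces*, Adv. Math. 123 (1996), 16–77.
* [NYM] M. Noumi, H. Yamada, K. Mimachi, *Finite dimensional representations of the quantum group $GL_q(n;\mathbb C)$ and the zonal spherical functions on $U_q(n-1)\backslash U_q(n)$*, Japan. J. Math. 19 (1993), 31–80.
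* [SSV] D. Shklyarov, S. Sinel'shchikov, L. Vaksman, *Fock representations and quantum matrices*, Internat. J. Math. 15 (2004), 855–894.
* [WW] C. Walton, S. Witherspoon, *PBW deformations of braided products*, arXiv:1601.02274.
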